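\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\myqed}{\hfill $\blacktriangle$}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Zero-Error Capacity of the Discrete-Time Particle Channel:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter releases up to $N$ identical particles per time slot, and each
of them reaches the receiver between $0$ and $K$ slots later.
Kova\v{c}evi\'c and Popovski showed that the zero-error capacity of this
channel is $\log r$, where $r>0$ solves $r^{K+1}=r^K+N$.
We give a short, self-contained proof for all $N$ and $K$.
It rests on one observation: the channel is free to act as a queue whose
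server takes a $K$-slot vacation whenever it is not fully loaded, and this
queue turns every input into a delayed word of one fixed zero-error code.
That code is therefore optimal by the pigeonhole principle.
The same argument covers order-preserving channels with bounded output, and
fixed-length coding with feedback.
\end{abstract}

\section{Preliminaries}

\IEEEPARstart{C}{hannels} that delay identical particles at random serve as
models of queues and of molecular communication.
The one considered here, also called the delay-selector channel
\cite{cui,gohari}, is a channel with memory whose zero-error capacity
\cite{shannon} is known exactly.
The capacity, optimal codes and a decoder were found by Kova\v{c}evi\'c and
Popovski \cite{kp}, and their codes were later used for several types of
molecules in \cite{abadi}.
Our purpose is to simplify the proof of the capacity formula.

We are aware of two earlier proofs.
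The original one \cite{kp} transforms an arbitrary zero-error code into one
with prescribed prefixes, which requires checking that the modified codewords
remain distinguishable.
It then splits the new code into shorter ones and recurses.
The second, by Kova\v{c}evi\'c, Stojakovi\'c and Tan
\cite[Sec.~II-B]{kst}, applies to $N=1$.
It represents the inputs of each weight as a simplex, tiles the simplex with
cubes, and invokes Shannon's theorem on adjacency-reducing mappings.
Both proofs end by expanding the code size in the complex roots of a
polynomial and quoting a theorem on the location of these roots.

In the proof below no code is modified or decomposed, and no outside result is
used.
The converse consists of a single rule for choosing the delays
(Lemma~\ref{lem:server}), and the growth rate is obtained by comparison with a
geometric sequence.
The complete argument is Lemmas~\ref{lem:distinct}, \ref{lem:server}
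and~\ref{lem:count} together with the few lines that prove
Theorem~\ref{th:capacity}.

\subsection{The channel model}

\begin{definition}
Let $N,K\geq0$ be integers.
An input of length $n$ to the Discrete-Time Particle Channel DTPC($N,K$) is a
word ${\bf x}=x_1\cdots x_n\in\{0,\ldots,N\}^n$, meaning that $x_t$ particles
are sent in slot $t$.
Each particle receives a delay from $\{0,\ldots,K\}$, and every assignment of
delays has positive probability.
The output is ${\bf z}=z_1\cdots z_{n+K}$, where $z_t$ counts the particles
delivered in slot $t$.
\myqed
\end{definition}

Thus the receiver waits for all the particles.\footnote{\,The capacity is the
same if the output is cut off after slot $n$. The padded codes below lose
nothing by this, and outputs that coincide still coincide after the cut.}
We write ${\bf x}\rightsquigarrow{\bf z}$ if $\bf z$ is a possible output for
the input $\bf x$.

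\subsection{Notation and definitions}

The symbol $\circ$ denotes concatenation, $0^K$ is a run of $K$ zeros, and
logarithms are binary.
The following notions are those of \cite{kp}.

\begin{definition}
A code of length $n\geq1$ is a nonempty set
$\mathcal{C}\subseteq\{0,\ldots,N\}^n$, and its rate is
$\frac1n\log|\mathcal{C}|$.
It is \emph{zero-error} if, for every $m\geq1$, no two distinct concatenations
of $m$ codewords have a common output.
It is \emph{zero-padded} if the last $\min\{n,K\}$ symbols of every codeword
are zeros.
The \emph{zero-error capacity} is the supremum of the rates of zero-error
codes.
\myqed
\end{definition}

\section{Optimal zero-error codes}

We define a set of words $\W(n)$ and prove two things about it: the channel
cannot confuse its elements, and the channel can turn any input into a delayed
copy of one of them.

\subsection{Block construction}

Call the following $N+1$ words \emph{blocks}:
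\begin{equation}
\label{eq:blocks}
  N \qquad\text{and}\qquad i\circ0^K, \quad 0\leq i<N .
\end{equation}
The first has length $1$ and the others have length $K+1$.
Let $\W(n)$ be the set of prefixes of length $n$ of infinite concatenations of
blocks.
The code $\W(n)\circ0^K$ is the one denoted by $\mathcal{C}_{N,K}(n+K)$ in
\cite{kp}.

\begin{lemma}
\label{lem:distinct}
Distinct words of $\W(n)$ have no common output, and the code $\W(n)\circ0^K$
is zero-error.
\end{lemma}
\begin{IEEEproof}
Let ${\bf x},{\bf y}\in\W(n)$ first differ in slot $t$, with $y_t<x_t$.
A block is determined by its first symbol, so in both words a new block starts
in slot $t$.
As $y_t<N$, the word $\bf y$ sends nothing in slots $t+1,\ldots,t+K$.
The number of particles delivered in the first $t+K$ slots is therefore exactly
$y_1+\cdots+y_t$ for the input $\bf y$.
For the input $\bf x$ it is at least $x_1+\cdots+x_t$, which is larger.

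When words of $\W(n)\circ0^K$ are sent in succession, the particles of each
arrive within its own $n+K$ slots, so each word can be identified separately.
\end{IEEEproof}

\subsection{A server with vacations}

\begin{lemma}
\label{lem:server}
For every input $\bf x$ of length $n$ there is a word ${\bf w}\in\W(n)$ such
that ${\bf x}\rightsquigarrow0^K\circ{\bf w}$.
\end{lemma}
\begin{IEEEproof}
Let each particle join a queue at the start of the slot in which it is sent.
A server first visits the queue in slot $K+1$, and obeys this rule forever:
\begin{itemize}
\item If at least $N$ particles are waiting, deliver the $N$ oldest and return
      in the next slot.
\item Otherwise, deliver all of them, stay away for $K$ slots, and then
      return.
\end{itemize}
Each visit, with the absence that may follow it, produces one of the blocks
\eqref{eq:blocks}.
So the deliveries form $0^K$ followed by a concatenation of blocks.

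To see that the delays are admissible, we claim that \emph{at a visit in slot
$t$, every waiting particle was sent in slot $t-K$ or later}.
This is true at the first visit; assume it at a visit in slot $t$.
If this visit delivers $N$ particles, none from slot $t-K$ is left, because
those are the oldest and there are at most $N$ of them.
The claim then holds in slot $t+1$.
Otherwise the visit empties the queue, and the claim holds in slot $t+K+1$.

Since the visits never stop, every particle is delivered, and its delay is at
most $K$.
In particular, all deliveries occur in the first $n+K$ slots, where they form
$0^K\circ{\bf w}$ with ${\bf w}\in\W(n)$.
\end{IEEEproof}

For example, if $N=2$, $K=1$ and ${\bf x}=12101$, the server visits in slots
$2,3,4,6$ and the output is $0\circ22001$.

By Lemma~\ref{lem:server}, among more than $|\W(n)|$ inputs of length $n$ some
two have a common output, and this remains so when $0^K$ is appended to them.
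With Lemma~\ref{lem:distinct}, this gives the finite-length result
\cite[Thm~7]{kp}.

\begin{theorem}
For every $n\geq1$, the code $\W(n)\circ0^K$ has the maximum size among
zero-padded zero-error codes of length $n+K$ for the DTPC($N,K$).
\hfill\IEEEQED
\end{theorem}

\begin{remark}[Origins of the argument]
Limiting a timing channel by a delay strategy with few possible outputs is an
established idea; see the jammers of Giles and Hajek \cite{giles} and the delay
adversary of Khanna and Sudan \cite{khanna}.
Servers with vacations are classical too \cite{doshi}.
What matters here is that the vacations depend on the load.
A server that simply empties the queue every $K+1$ slots gives, for $N=K=1$,
the bound $\log\sqrt3$ in place of the true value $\log\frac{1+\sqrt5}{2}$.

Replacing each delay $d$ by $K-d$ shows that Lemma~\ref{lem:server} is
equivalent to a covering property: up to trailing zeros, every input is an
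output of a word of $\W(n)$.
This property is the basis of the proof in \cite{kst} for $N=1$.
For general $N$ it is implicit in the greedy construction of
\cite[Sec.~II-B]{kp}, where it plays no part in the converse.
The server's rule is in essence the decoder of \cite[Sec.~II-C]{kp}.
Our contribution is the observation that the channel itself can run this
decoder within its delay bound, and that the converse needs nothing else.
\myqed
\end{remark}

\section{Zero-error capacity}

The function $x^K(x-1)$ is negative on $(0,1)$ and increases strictly from $0$
to $\infty$ on $[1,\infty)$.
Hence $x^{K+1}-x^K-N$ has exactly one positive root $r$, and $r\geq1$.
Counting $\W(n)$ is an instance of Shannon's problem of symbols with unequal
durations \cite{shannon48}, and the following estimate suffices.

\begin{lemma}
\label{lem:count}
$r^n\leq|\W(n)|\leq r^{n+K}$ for all $n\geq1$.
\end{lemma}
\begin{IEEEproof}
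Put $a_n=|\W(n)|$ for $n\geq1$, and $a_n=1$ for $-K\leq n\leq0$.
Sorting the words by their first block, which may be cut short, gives
\begin{equation}
  a_n=a_{n-1}+Na_{n-K-1},\qquad n\geq1 .
\end{equation}
The sequences $r^n$ and $r^{n+K}$ obey the same recurrence.
The inequalities $r^n\leq a_n\leq r^{n+K}$ hold for $-K\leq n\leq0$ because
$r\geq1$, and so they hold for all larger $n$ by induction.
\end{IEEEproof}

\begin{theorem}[{Kova\v{c}evi\'c and Popovski \cite[Thm~10]{kp}}]
\label{th:capacity}
For all integers $N,K\geq0$, the DTPC($N,K$) has zero-error capacity $\log r$,
with $r$ the only positive solution of $r^{K+1}=r^K+N$.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:distinct} and~\ref{lem:count}, the code $\W(n)\circ0^K$ is
zero-error and has rate at least $\frac{n}{n+K}\log r$, which tends to
$\log r$.

Conversely, let $\mathcal{C}$ be any zero-error code of length $n$, padded or
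not.
By Lemma~\ref{lem:server}, each concatenation of $m$ codewords has an output in
$0^K\circ\W(mn)$, and these outputs must all be different.
Hence
\begin{equation}
  |\mathcal{C}|^m\leq|\W(mn)|\leq r^{mn+K}.
\end{equation}
Taking $m$-th roots and letting $m\to\infty$ gives $|\mathcal{C}|\leq r^n$.
\end{IEEEproof}

\appendices

\section{Restricted outputs and feedback}

This appendix is not needed for Theorem~\ref{th:capacity}.
It records two variants that the same server handles.
In the \emph{restricted} channel, the possible delay assignments are those that
deliver the particles in the order sent and at most $N$ per slot; such
restrictions are treated by separate arguments in
\cite[Remark~1 and App.~A]{kp}.
With \emph{feedback}, the transmitter chooses $x_t$ as a function of the
message and of $z_1,\ldots,z_{t-1}$.

\begin{proposition}
Suppose that particles are sent in slots $1,\ldots,n$ and the output is
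observed up to slot $n+K$.
In both the DTPC($N,K$) and its restricted version, with or without feedback,
the largest number of messages that can be conveyed without error is $|\W(n)|$.
\end{proposition}
\begin{IEEEproof}
Restricting the delays creates no new outputs, and feedback can be ignored, so
$|\W(n)|$ messages can be conveyed by Lemma~\ref{lem:distinct}.
The server of Lemma~\ref{lem:server} respects both restrictions, and its action
in slot $t$ depends only on $x_1,\ldots,x_t$.
It can therefore be run slot by slot against any transmitter, including one
that uses feedback.
Thus every message has a possible output in $0^K\circ\W(n)$, and no two
messages may share one.
\end{IEEEproof}

\end{document}
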